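# Minimal information and the complexity of non-disclosure in view design

Claude

*Autonomous unpublished manuscript*

## Abstract

Independent data owners may wish to publish views that answer a joint *utility query* and give away as little else as possible. Benedikt, Bourhis, Jachiet and Tsamoura described the least informative such views for conjunctive utility queries. They left open whether one can decide if some design supports the utility query without ever disclosing a given conjunctive *secret*, and whether their $\Sigma_2^p$ bound for conjunctive views is tight. We settle both questions. For conjunctive views, and equally for their unions or for Datalog views, the problem is $\Theta_2^p$-complete. For arbitrary views it is undecidable, even for one fixed utility query. It is $\Pi^0_1$-complete over finite instances, $\Pi^1_2$-complete over countable instances, and equivalent to validity in full second-order logic over all instances. We also extend the description of least informative views to all existential utility queries, and show that no relational description exists once a quantifier alternation is allowed.

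## 1 Introduction

Many useful queries join data held by different owners. Each owner can help by publishing views of its own tables, but anything published can also be used to draw conclusions that the owner wants to keep private. A designer therefore looks for views that are strong enough for the intended query and otherwise as weak as possible.

Each side of this task has its own literature. Whether given views suffice to answer a query is the *determinacy* problem (Nash, Segoufin, and Vianu 2010). Whether given views reveal a secret on some instance was studied by Nash and Deutsch (2007), Benedikt et al. (2016), and Benedikt, Cuenca Grau, and Kostylev (2018). For views defined by conjunctive queries (CQs) the second question is decidable, because it suffices to examine a one-element *critical instance*. Benedikt et al. (2016) also show that slightly richer background theories make it undecidable.

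Benedikt, Bourhis, Jachiet, and Tsamoura (2020), henceforth BBJT, brought the two sides together. Our comparisons and theorem numbers refer to their arXiv version. For a Boolean CQ they found the least informative useful CQ views (their Theorem 2). They also found the least informative useful views of any kind (their Theorem 3), and expressed these in relational algebra. They left three questions open:

1. Is their $\Sigma_2^p$ bound tight for deciding whether useful, non-disclosing CQ views exist?
2. Is the same problem decidable for arbitrary views?
3. Do the results on CQ views hold over finite instances?

The earlier undecidability results do not answer the second question. There the views or constraints can be chosen freely, whereas here the optimal views are dictated by a single CQ. The following example shows why the critical instance does not answer it either.

**Example 1.** A personnel office stores a staff list $A$, a table $L$ pairing heads with deputies, and a confidential table $R(u,v)$, meaning that $u$ is appraised by $v$. Another office stores tables $S$ and $T$. Put
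$$\psi(x,y,z)=L(x,y)\wedge A(x)\wedge A(y)\wedge A(z),\qquad W(u)=\exists v.\ A(u)\wedge A(v)\wedge R(u,v),$$
and take the utility query
$$\exists x,y,z,u.\ \psi(x,y,z)\wedge S(x,y,z)\wedge S(x,x,x)\wedge W(u)\wedge T(u).$$
The obvious design publishes $\psi$ and $W$. When there is just one staff member, it can reveal the secret $\exists u.R(u,u)$.

The office can instead publish $\psi(x,y,z)\wedge x\ne y$, $\psi(x,x,x)$ and $W$. These views still support the query. They also make a one-person staff list indistinguishable from a longer one, and they never reveal that secret.

Now take the secret $\exists u,v.\,R(u,v)\wedge R(v,u)$. The new views hide it on the critical instance. Yet every useful design reveals it when the staff consists of a head and a different deputy, both appraised. The reason is that every function on a two-element set has a point of period at most two.

In this example disclosure depends on a property of *all functions* on a set with *at least two elements*. We will show that such properties are enough to encode second-order logic.

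**Contributions.** We answer the three questions and extend both characterizations of BBJT.

- We find the least informative CQ views for every union of CQs, over finite or unrestricted instances, and under local existential rules (Theorem 1).
- We show that the design problem for CQ views is $\Theta_2^p$-complete, and that allowing unions or Datalog does not change its answer (Theorem 2).
- We find the least informative arbitrary views for every existential query. For unions of CQs with inequalities they can be written in relational algebra (Theorem 3). Neither statement survives the next natural extension of the query language (Theorem 4).
- We determine the exact degree of undecidability of the design problem for arbitrary views (Theorem 5). For one particular input, its answer is equivalent to the Continuum Hypothesis (Corollary 1).

For the structural results we use direct products where BBJT use the chase. BBJT themselves use a product with the utility query for a different purpose, the study of replicated relations. Our undecidability proof passes through a purely equational normal form for second-order logic. It uses hidden relations as challenges to the visible data, an idea that also appears in the lower bounds of Benedikt et al. (2016).

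**Organization.** Section 2 sets up the framework. Sections 3 and 4 treat CQ views and arbitrary views. Section 5 classifies the design problem for arbitrary views, and Section 6 concludes. The appendix contains the full proofs.

## 2 Preliminaries

### 2.1 Basic definitions

**Databases and queries.** An *instance* $I$ is a set of facts, and $\mathsf{adom}(I)$ is the set of values in it. Fresh values are always available. Queries contain no constants. We write BCQ for a Boolean CQ and UCQ for a union of CQs. A *match* of a CQ is a homomorphism from its atoms to an instance. A BCQ is *minimal* if it has no homomorphism to a strict subset of its atoms.

A *DCQ* is a finite disjunction of CQs that may have different free variables and may contain equalities between free variables. Its output can contain values outside the active domain. An *existential query* is a finite disjunction of sentences $\exists\mathbf x.\gamma$. Here $\gamma$ is a conjunction of atoms, negated atoms and inequalities, and every variable occurs in an unnegated atom.

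**Distributed data and views.** A *d-schema* consists of finitely many *sources* with disjoint finite sets of relations. An instance $D$ of it is a *d-instance*, and $D_s$ is its part at source $s$. An *$s$-context* $C$ is an instance of all the sources other than $s$. We write $(I,C)$ for the union of $C$ with an $s$-instance $I$.

A *view* at $s$ is any function on $s$-instances. A *d-view* $\mathcal V$ assigns a finite set $\mathcal V_s$ of views to each source. A view $V$ is *positive* if $V(I)$ is always a relation on $\mathsf{adom}(I)$ and $h(V(I))\subseteq V(J)$ for every homomorphism $h:I\to J$. CQ, UCQ and Datalog views are positive.

**Background knowledge and semantics.** An *existential rule* is a sentence $\forall\mathbf x.\lambda\to\exists\mathbf y.\rho$, with $\lambda$ and $\rho$ conjunctions of atoms. We fix a set $\Sigma$ of *local* rules, each mentioning only one source. We also fix one of three *semantics*: finite instances, at most countable instances, or all instances. The last is the default in BBJT. An instance is *admissible* if it satisfies $\Sigma$ and has an allowed size. Quantification over instances, and hence entailment, always refers to admissible ones.

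### 2.2 Problem formalization

The following notions are those of BBJT. Two d-instances are *$\mathcal V$-indistinguishable* if all views of $\mathcal V$ agree on them. We say $\mathcal V$ *determines* a query if indistinguishable d-instances always agree on that query.

**Definition 1.** A d-view is *useful* for $Q$ if it determines $Q$. A useful d-view from a class $\mathcal C$ is *minimally informative within $\mathcal C$* if every useful d-view from $\mathcal C$ determines each of its views.

**Definition 2.** A d-view $\mathcal V$ is *UN disclosing* for a BCQ $p$ if there is a d-instance $D$ such that $p$ holds in every d-instance $\mathcal V$-indistinguishable from $D$. Otherwise it is *UN non-disclosing*. We omit "UN" below.

**Main problem.** The input to $\mathsf{Design}(\mathcal C)$ is a d-schema with two BCQs $Q$ and $p$, and $\Sigma$ is empty. The question is whether some d-view from $\mathcal C$ is useful for $Q$ and non-disclosing for $p$.

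**Restrictions and simplifications.** We state our results for Boolean utility queries. Answer variables $\mathbf z$ can be handled by conjoining an atom $\mathsf{Ans}(\mathbf z)$ that belongs to an extra source.

### 2.3 Some tools

**Contextual equivalence.** Write $I\equiv_s I'$ if $Q$ has the same truth value in $(I,C)$ and $(I',C)$ for every $s$-context $C$. BBJT make the following observation for CQs, and their argument works for any query.

**Proposition 1.** *A d-view is useful if and only if, at each source $s$, agreement on $\mathcal V_s$ implies $\equiv_s$. It is minimally informative among all views if and only if, at each source, agreement on $\mathcal V_s$ coincides with $\equiv_s$.*

*Proof.* If $I$ and $I'$ agree on $\mathcal V_s$, then $(I,C)$ and $(I',C)$ are indistinguishable. This gives necessity in the first claim. For sufficiency, change one source at a time. The second claim follows because the map sending an instance to its $\equiv_s$-class is itself a view. ∎

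In particular, a d-view that is minimally informative among all views is non-disclosing whenever some useful d-view is.

**Canonical views.** For a BCQ $P$, let $X_s(P)$ be the set of variables that occur both in an $s$-atom and in an atom of another source. Let $X(P)=\bigcup_s X_s(P)$. The *canonical view* $P^s$ is the CQ formed by the $s$-atoms of $P$, with free variables $X_s(P)$. The *canonical d-view* of a UCQ consists of the canonical views of all its disjuncts. It is useful, since each disjunct is the join of its canonical views.

**Products.** The product $I\times J$ contains $R((a_1,b_1),\dots,(a_n,b_n))$ when $R(\mathbf a)\in I$ and $R(\mathbf b)\in J$. Both projections are homomorphisms. For a CQ $V$ we have $V(I\times J)=V(I)\times V(J)$, pairing tuples coordinatewise. Consequently, a product of admissible instances is admissible.

Let $B$ be a finite instance and $\varphi$ a CQ whose free variables are values of $B$. We say $B$ *entails* $\varphi$ if $\varphi$ holds under every homomorphism from $B$ to an admissible instance. The next lemma replaces the chase, and works in all three semantics.

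**Lemma 1.** *Let $B$ be a finite instance of some of the sources, and $F$ a finite set of such CQs over these sources. There is an admissible $K\supseteq B$ over the same sources such that every $\varphi\in F$ true in $K$ is entailed by $B$. The values of $K$ outside $B$ may be chosen fresh.*

*Proof.* For each $\varphi\in F$ that is not entailed, choose an admissible $J_\varphi$ and a homomorphism $h_\varphi:B\to J_\varphi$ under which $\varphi$ fails. Let $J_0$ contain all facts over a nonempty finite set including $\mathsf{adom}(B)$; it satisfies every rule. Let $K$ be the product of $J_0$ and the $J_\varphi$. The map $b\mapsto(b,(h_\varphi(b))_\varphi)$ is an injective homomorphism, so after renaming we have $K\supseteq B$. Projecting to $J_\varphi$ shows that each unentailed $\varphi$ fails in $K$. ∎

## 3 CQ views

We first identify the form in which a utility query should be written before it is split among the sources.

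**Definition 3.** A Boolean UCQ is *reduced* if no disjunct $P$ entails another disjunct, or entails a query obtained from $P$ by identifying two distinct variables of $X(P)$.

Every Boolean UCQ is equivalent to a reduced one. We repeatedly delete a disjunct of the first kind, or replace a disjunct of the second kind by the quotient it entails. When $\Sigma$ is empty, a minimal BCQ is reduced, because its endomorphisms are bijections.

**Theorem 1 [Minimally informative CQ views].** *In each semantics, and under any local existential rules, the canonical d-view of a reduced UCQ is minimally informative within the class of CQ views.*

The proof multiplies two indistinguishable local instances by a copy of a disjunct. This keeps them indistinguishable and labels each value with the variable it should represent. A suitable context then tests a single tuple of the canonical view.

With one disjunct and no rules, Theorem 1 contains Theorem 2 of BBJT and extends it to finite instances. Under rules, their Theorem 4 assumes only that no strict subquery is equivalent to $Q$. That hypothesis is too weak, and Theorem 1 supplies one that works.

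**Example 2.** Let one source hold $A,B$ and another hold $S,T$. Take the rules $A(x)\wedge B(y)\to B(x)$ and $S(x)\wedge T(y)\to T(x)$, and let
$$Q=\exists x,y.\ A(x)\wedge S(x)\wedge B(y)\wedge T(y).$$
No strict subquery is equivalent to $Q$, since each can hold with one relation empty. But $Q$ entails its quotient by $x=y$, so the views $A\cap B$ and $S\cap T$ are useful. When $A=\{a\}$ they do not separate $B=\{a\}$ from $B=\{a,b\}$. Thus they do not determine the canonical view $A(x)\wedge B(y)$.

**Consequences for complexity.** Recall that $\Theta_2^p$ is polynomial time with logarithmically many NP queries.

**Theorem 2 [Complexity for positive views].** *Let $\mathcal C$ be a class of positive views that contains the CQ views. Then $\mathsf{Design}(\mathcal C)$ depends neither on $\mathcal C$ nor on the semantics, and it is $\Theta_2^p$-complete. Hardness holds with two sources and relations of arity at most three.*

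So the $\Sigma_2^p$ bound of BBJT is not tight unless the polynomial hierarchy collapses to $\Theta_2^p$.

## 4 Arbitrary views

Let $Q$ be existential, and let $P=\exists\mathbf x.\gamma$ be one of its disjuncts. For a source $s$, let $\beta_P^s$ consist of the inequalities of $\gamma$ and its literals over the other sources.

**Definition 4.** The *guarantee view* $\mathsf{Guar}_P^s$ returns, on an $s$-instance $I$, the bindings $\sigma$ of $\mathbf x$ such that $(I,C)\models Q$ for every $s$-context $C$ in which $\sigma$ satisfies $\beta_P^s$.

These views return relations of fixed arity, and they commute with permutations of the values.

**Theorem 3 [Minimally informative arbitrary views].** *Fix any of the three semantics.*

*(a) For every existential query, the guarantee views form a d-view that is minimally informative among all views.*

*(b) If $Q$ is a UCQ, they are definable by DCQs, under any local existential rules.*

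*(c) If $Q$ is a UCQ with inequalities and $\Sigma$ is empty, they are definable by DCQs with inequalities, computable from $Q$.*

*In cases (b) and (c) they can be replaced by finitely many relational algebra views.*

For a single CQ, part (b) gives the same information as the shuffle views of BBJT. The next result shows that neither relational algebra nor relational output can be achieved much more generally.

**Theorem 4 [Limits].** *Let $\Sigma$ be empty, and let $S$ be at one source and $A,R$ at another. In each semantics:*

*(a) For $\exists x,y.\ R(x,y)\wedge S(x)\wedge\neg S(y)$, no relational algebra d-view is minimally informative among all views.*

*(b) For $\exists x.\ A(x)\wedge\forall y\,(R(x,y)\to S(y))$, no d-view whose views return relations of fixed arity and commute with permutations is minimally informative among all views.*

In (a) the optimal view reveals reachability. In (b) it reveals a family of sets without revealing names for its members. Equivalences that preserve such families are studied model-theoretically by Benedikt and Hrushovski (2024).

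## 5 Non-disclosure for arbitrary views

We now come to the main result. Completeness and equivalence refer to computable many-one reductions.

**Theorem 5 [Complexity for arbitrary views].** *Let $\mathcal C$ be the class of all views, of relational algebra views, or of DCQ views. Then $\mathsf{Design}(\mathcal C)$ is*

- *$\Pi^0_1$-complete over finite instances;*
- *$\Pi^1_2$-complete over countable instances;*
- *equivalent to validity in full second-order logic over all instances.*

*The lower bounds hold for one fixed two-source schema and one fixed utility query $Q_0$. They also hold for every class containing the views defined by CQs with at most one inequality.*

Thus adding one inequality, or dropping the safety condition on unions, takes the problem from $\Theta_2^p$ to second-order logic. We describe the reduction here and verify it in the appendix.

**From second-order logic to equations.** Fix the following function symbols.

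- The *free* symbols are a constant $\mathsf o$, unary $\mathsf{succ},\mathsf{ret},\mathsf{val}$, binary $\mathsf{pair},\mathsf m$, and 4-ary $\mathsf{sw}$.
- The *bound* symbols are unary $G,H$, binary $h$, and constants $y_1,\dots,y_4$.

An *equational sentence* has the form
$$\Phi=\forall G,H,h,y_1,\dots,y_4\ \exists\mathbf x.\ \bigwedge_i t_i=t_i',$$
where the $t_i,t_i'$ are terms. We require that $G(G(x))$ occurs in it for some variable $x$, which a trivial equation can ensure. A *model* of $\Phi$ is a set with **at least two elements**, with total interpretations of the free symbols, in which $\Phi$ is true. In each semantics we count only models of an allowed size.

A $\Pi^1_1$ sentence is a first-order formula preceded by universal second-order quantifiers.

**Lemma 2.** *From a $\Pi^1_1$ sentence $\Psi$ one can compute an equational sentence $\Phi$ such that, in each semantics, $\Phi$ has a model if and only if $\Psi$ has a model with at least two elements.*

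**From equations to views.** The first source has the relations $A$ and $L$ of Example 1. For each symbol $e$ of arity $r$ it has a relation $R_e$ of arity $r+1$. If $e$ is free, it also has a relation $\Gamma_e$ of arity $r+1$. Write $A(\mathbf z)$ for $\bigwedge_i A(z_i)$. For free $f$ and bound $g$, define
$$W_f(\mathbf z)=\exists v.\ A(\mathbf z)\wedge A(v)\wedge\Gamma_f(\mathbf z,v)\wedge R_f(\mathbf z,v),$$
$$W_g(\mathbf z)=\exists v.\ A(\mathbf z)\wedge A(v)\wedge R_g(\mathbf z,v).$$
Let $W(\mathbf w)$ be the conjunction, on disjoint variables, of all the queries $\Gamma_f(\mathbf z,v)$, $W_f$ and $W_g$. The second source has a ternary relation $S$ and a relation $T$ of arity $|\mathbf w|$. With $\psi$ as in Example 1, put
$$Q_0=\exists x,y,z,\mathbf w.\ \psi(x,y,z)\wedge S(x,y,z)\wedge S(x,x,x)\wedge W(\mathbf w)\wedge T(\mathbf w).$$

The d-view $\mathcal V_0$ publishes $\psi(x,y,z)\wedge x\ne y$ and $\psi(x,x,x)$, all the $\Gamma_f$, $W_f$ and $W_g$, and the relations $S$ and $T$.

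The secret $p_\Phi$ has a variable $v_t$ for each subterm $t$ of the equations of $\Phi$. For each subterm $t=e(t_1,\dots,t_r)$, including the case $r=0$, it has the atom $R_e(v_{t_1},\dots,v_{t_r},v_t)$. For each equation $t=t'$, the variables $v_t$ and $v_{t'}$ are identified.

The idea is that the views pin down the free functions but only assert that the bound functions exist. Hiding the secret then amounts to choosing bound functions that refute $\Phi$.

**Proposition 2.** *In each semantics, $\mathcal V_0$ is useful for $Q_0$, and:*

*(a) if $\Phi$ has a model, then every d-view useful for $Q_0$ is disclosing for $p_\Phi$;*

*(b) if $\Phi$ has no model, then $\mathcal V_0$ is non-disclosing for $p_\Phi$.*

**Consequences.** There is a second-order sentence that is valid exactly when the Continuum Hypothesis holds (see Shapiro 1991). Our reduction is carried out in ZFC, so applying it to this sentence gives the following.

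**Corollary 1.** *There is a BCQ $p$ for which ZFC proves that, over all instances, some relational algebra d-view is useful for $Q_0$ and non-disclosing for $p$ if and only if the Continuum Hypothesis holds.*

By the theorems of Gödel and Cohen, this instance of the design problem is independent of ZFC, provided ZFC is consistent.

## 6 Discussion and outlook

For a conjunctive utility query the optimal views are easy to write down, but there is no algorithm that tells which secrets they protect. Restricting to positive views restores decidability, and among these the canonical CQ views already protect every secret that can be protected.

Some questions remain. For CQ views with inequalities we have proved only the lower bounds of Theorem 5. Our $\Theta_2^p$-hardness proof uses a schema that grows with the input. Under general rules, Theorems 1 and 3(b) show that the optimal views exist but do not compute them. We have not considered constraints that link different sources.

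# Appendix

## Proofs for Section 3: CQ views

### Proof of Theorem 1

Fix a disjunct $P$ of the reduced query $Q$. Regard its variables as values, and write $X_s$ for $X_s(P)$. For each source $s$, apply Lemma 1 to the $s$-atoms of $P$. Take $F$ to consist of the queries $P'^s(\mu)$, where $P'$ is a disjunct and $\mu:X_s(P')\to X_s$ substitutes for the free variables.

Call the result $K_s$, choosing disjoint fresh values for different sources, and let $K=\bigcup_sK_s$. A value shared by $K_s$ and another source lies in $X_s$.

**Claim.** *Let $g$ be a match of a disjunct $P'$ in $K$. Then $P'=P$ and $g$ permutes each $X_s$. Moreover, for admissible $I$, if $\tau\in P^s(I)$ then $\tau\circ g\in P^s(I)$.*

*Proof.* The match $g$ sends $X_s(P')$ into $X_s$. By Lemma 1, the $s$-atoms of $P$ therefore entail $P'^s(g)$, for every $s$. So for any match $h$ of $P$ in an admissible d-instance, the restriction of $h\circ g$ to $X(P')$ extends to a match of $P'$. Thus $P$ entails $P'$, and $P'=P$ because $Q$ is reduced.

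If $g$ identified two variables of $X(P)$, the same matches would show that $P$ entails the corresponding quotient. Hence $g$ is injective on $X(P)$ and permutes each $X_s$. The last assertion is the entailment of $P^s(g)$ already obtained. ∎

Let $\mathcal V$ be a useful CQ d-view. Suppose that $I$ and $I'$ agree on $\mathcal V_s$ and that $\sigma\in P^s(I)$. By symmetry it suffices to prove $\sigma\in P^s(I')$.

The admissible instances $J=I\times K_s$ and $J'=I'\times K_s$ agree on $\mathcal V_s$. Form a context $C$ from the other sources of $K$ by renaming each $x\in X_s$ to $(\sigma(x),x)$, and all remaining values to distinct fresh ones.

Extend $\sigma$ to a match $\hat\sigma$ of the $s$-atoms of $P$ in $I$. The map $v\mapsto(\hat\sigma(v),v)$, combined with the renaming, is a match of $P$ in $(J,C)$. By usefulness, some disjunct has a match $h$ in $(J',C)$.

Taking the second projection on $J'$ and undoing the renaming on $C$ defines a homomorphism $\rho:(J',C)\to K$. The Claim applies to $g=\rho\circ h$, so $h$ is a match of $P$. For $x\in X_s$, the value $h(x)$ occurs in both $J'$ and $C$. Hence $h(x)=(\sigma(g(x)),g(x))$.

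The first projection now gives $\sigma\circ g\in P^s(I')$. By the Claim, $\sigma\circ g^j\in P^s(I')$ for all $j\ge1$. Some such power of $g$ is the identity on $X_s$, so $\sigma\in P^s(I')$. ∎

### Proof of Theorem 2

Let $Q$ be a reduced BCQ, and let $K$ be its set of atoms regarded as an instance. Write $X_s=X_s(Q)$. Every endomorphism of $K$ maps $X_s$ into itself injectively, and so permutes it.

For a set $Y$ of variables, let $K/Y$ be $K$ with every member of $Y$ replaced by a single value $*$. Call $Y$ *forced* if it arises from $X(Q)$ by repeating the following step:

> Add $u$ to $Y$ if, for some source $s$, a match of the $s$-atoms of $Q$ in $K/Y$ sends a variable of $X_s$ to $u\ne *$.

For CQ views, the next lemma is the critical instance method of Benedikt et al. (2016). Its extension to positive views uses a renaming argument that BBJT apply in their study of replication.

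**Lemma 3.** *In each semantics the following are equivalent:*

*(i) $p$ holds in $K/Y$ for some forced $Y$;*

*(ii) every useful positive d-view is disclosing for $p$;*

*(iii) the canonical d-view is disclosing for $p$.*

*Proof.* (i)⇒(ii). Let $\mathcal V$ be useful and positive. We first show that every $x\in X_s$ occurs in $\mathcal V_s(K_s)$.

Otherwise, form $K'$ by renaming $x$ to a fresh $x'$ in the $s$-facts only. Positive views commute with isomorphisms, so $K'$ and $K$ are indistinguishable. Hence $Q$ has a match $h$ in $K'$. Following $h$ by $x'\mapsto x$ gives an endomorphism of $K$, so $h(y)\in\{x,x'\}$ for some $y\in X_s$. But neither $x$ nor $x'$ occurs both in an $s$-fact and in another fact of $K'$. This is a contradiction.

Now let $D$ be indistinguishable from the critical instance, which consists of all facts over $\{*\}$. The views of $D$ contain no value other than $*$. By positivity and the previous paragraph, every match of the $s$-atoms in $D$ sends $X_s$ to $*$.

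By usefulness, $Q$ has a match $h$ in $D$, and it sends $X(Q)$ to $*$. Inductively, $h$ sends every forced $Y$ to $*$, and so induces a homomorphism $K/Y\to D$. Indeed, composing this homomorphism with the match that adds $u$ shows $h(u)=*$. Thus (i) implies $D\models p$.

(ii)⇒(iii) is immediate.

(iii)⇒(i). Suppose (i) fails. Let $E=K/Y$ for a forced $Y$ that admits no further step. Then $Q^s(E)=\{(*,\dots,*)\}$ for each $s$, and $p$ fails in $E$.

Given any $D$, form $D\times E$. Rename each $(d,*)$ to $d$ and all other values to distinct fresh ones. The result has the same canonical views as $D$. It maps homomorphically to $E$, so it falsifies $p$. Hence (iii) fails. ∎

For reduced $Q$, the answer to $\mathsf{Design}(\mathcal C)$ is therefore yes exactly when (i) fails. This depends on neither $\mathcal C$ nor the semantics.

**Upper bound.** Condition (i) is in NP: guess the steps, their matches, and a match of $p$.

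For a general $Q$, use binary search with an NP oracle to find the least $k$ such that $Q$ maps homomorphically into $k$ of its own atoms. Every such set of $k$ atoms is a minimal BCQ equivalent to $Q$. By (ii), all of them agree on (i). One more NP query asks whether one of them satisfies (i).

**Lower bound.** We use the following case of a theorem of Wagner (1987). Consider sequences of graphs $H_1,\dots,H_{2n}$ in which every 3-colorable graph precedes every non-3-colorable one. A problem is $\Theta_2^p$-hard if deciding whether the number of 3-colorable graphs is odd reduces to it in polynomial time. We may assume that the graphs are vertex-disjoint and that each has an edge.

For $i\le n$, give the first source unary relations $M_i,U_i$ and a binary relation $E_i$. Give the second source a ternary relation $F_i$. Let $Q$ be the existential closure of $\bigwedge_i(P_i\wedge P_i')$, where
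$$P_i=M_i(w_i)\wedge U_i(w_i)\wedge U_i(a_i)\wedge\bigwedge_{c\ne c'\in\{w_i,a_i,b_i\}}E_i(c,c')\ \wedge\bigwedge_{j\ne k\in\{1,2,3\}}F_i(w_i,t_{ij},t_{ik}),$$
$$P_i'=U_i(u_i)\wedge\bigwedge_{vv'\text{ an edge of }H_{2i-1}}F_i(u_i,v,v').$$
Let $p$ have an atom $E_i(v,v')$ for each $i$ and each edge $vv'$ of $H_{2i}$.

If $H_{2i-1}$ is 3-colorable, then $P_i'$ maps into $P_i$. Deleting all such $P_i'$ gives an equivalent query, whose join variables are the $w_i$ and the surviving $u_i$. Its endomorphisms fix each $w_i$, because of $M_i$. They also fix each surviving $u_i$, since its only other possible image is $w_i$, and that would 3-color $H_{2i-1}$. So this query is reduced.

We compute its forced sets. Matches at the second source send all join variables to $*$. At the first source, $w_i$ must go to $*$, while a surviving $u_i$ can go to $*$ or to $a_i$. So the largest forced set adds exactly those $a_i$ for which $H_{2i-1}$ is not 3-colorable.

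In the resulting quotient, $E_i$ has a loop for these $i$ and is a triangle for the others. Hence (i) fails exactly when, for some $i$, the graph $H_{2i-1}$ is 3-colorable and $H_{2i}$ is not. This says that the number of 3-colorable graphs is odd. ∎

## Proofs for Section 4: arbitrary views

### Proof of Theorem 3

**(a)** By definition, $\equiv_s$-equivalent instances have the same guarantee views. Conversely, suppose $I$ and $I'$ have the same guarantee views, and $\sigma$ witnesses a disjunct $P$ in $(I,C)$.

Then $\sigma$ satisfies the $s$-literals of $P$ in $I$, so $\sigma\in\mathsf{Guar}^s_P(I)=\mathsf{Guar}^s_P(I')$. Since $\sigma$ satisfies $\beta^s_P$ in $C$, we get $(I',C)\models Q$. By symmetry $I\equiv_sI'$, and Proposition 1 applies.

**(b)** Fix $P=\exists\mathbf x.\gamma$ and $s$, and write $\beta=\beta^s_P$. For a disjunct $P'$, let $\mathsf{Ctx}_{P'}$ be the CQ formed by its atoms outside $s$, with free variables $X_s(P')$.

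Consider triples $(\tau,P',\mu)$, where $\tau$ is a set of equalities on $\mathbf x$, $P'$ is a disjunct, and $\mu$ maps $X_s(P')$ to variables of $\beta$. Call a triple *good* if $\tau\wedge\beta$ entails $\mathsf{Ctx}_{P'}(\mu)$. We claim that $\mathsf{Guar}^s_P$ is defined by the DCQ
$$\bigvee_{(\tau,P',\mu)\text{ good}}\tau\wedge P'^s(\mu).$$

Suppose $\sigma$ satisfies one of these disjuncts in $I$. Then $P'$ holds in $(I,C)$ whenever $\sigma$ satisfies $\beta$ in $C$. So $\sigma\in\mathsf{Guar}^s_P(I)$.

Conversely, let $\sigma\in\mathsf{Guar}^s_P(I)$, and let $\tau$ list the equalities it satisfies. Apply Lemma 1 to $B=\sigma(\beta)$ and all the queries $\mathsf{Ctx}_{P'}(\nu)$ with $\nu:X_s(P')\to\mathsf{adom}(B)$. Choose the new values outside $I$, and call the resulting context $C$.

Some disjunct $P'$ has a match in $(I,C)$. This match sends $X_s(P')$ into $\mathsf{adom}(B)$, so on these variables it equals $\sigma\circ\mu$ for some $\mu$. By Lemma 1, $B$ entails $\mathsf{Ctx}_{P'}(\sigma\circ\mu)$. Any binding satisfying $\tau\wedge\beta$ in a context induces a homomorphism from $B$ to that context, so the triple is good. Finally, $\sigma$ satisfies $\tau\wedge P'^s(\mu)$ in $I$.

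**(c)** Here $Q$ is preserved when facts are added. Let $\beta^+$ consist of the atoms of $\beta$. Then $\sigma\in\mathsf{Guar}^s_P(I)$ exactly when $\sigma$ violates an inequality of $\beta$ or $(I,\sigma(\beta^+))\models Q$.

The first condition is a disjunction of equalities. For the second, rename the variables of $Q$ apart from $\mathbf x$, and replace each atom $R(\mathbf u)$ outside $s$ by $\bigvee_{R(\mathbf v)\in\beta^+}\mathbf u=\mathbf v$. Distribute, and eliminate the quantified variables that are equated to free ones. The result is a DCQ with inequalities.

**Relational algebra.** Let $V$ be a DCQ, possibly with inequalities. Call a value $a$ *visible* if swapping it with a fresh value $f$ changes $V(I)$. Since $V$ commutes with permutations, this does not depend on $f$, and visible values lie in $\mathsf{adom}(I)$. We can choose $f$ fresh for any two instances at once, so the set of visible values depends only on $V(I)$.

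Swapping two invisible values preserves $V(I)$, because $(a\,b)=(a\,f)(b\,f)(a\,f)$. So whether a tuple belongs to $V(I)$ depends only on its visible entries and on the equalities among its other entries.

A *pattern* marks some positions as wildcards and prescribes which of them are equal. Publish the set of visible values. For each pattern, also publish the tuples of visible values that give a member of $V(I)$ when the wildcards are filled with fresh values as prescribed. These finitely many relations determine $V(I)$ and are determined by it.

Each of them is first-order definable over the active domain. Indeed, only boundedly many fresh values are involved, and every atom that mentions one has a known truth value. Codd's theorem translates these definitions effectively into relational algebra (Abiteboul, Hull, and Vianu 1995). ∎

### Proof of Theorem 4

Let $s$ be the source holding $R$. By Proposition 1, it suffices to show that no views of the stated kind induce $\equiv_s$.

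**(a)** The query fails exactly when $S$ is closed under $R$-edges. For a finite digraph $I$, let $I^\circ$ be the complete digraph on $\mathsf{adom}(I)$. Then $I\equiv_sI^\circ$ if and only if $I$ is strongly connected.

If relational algebra views induced $\equiv_s$, their agreement on $I$ and $I^\circ$ would be a first-order definition of strong connectivity on finite digraphs. No such definition exists (Abiteboul, Hull, and Vianu 1995).

**(b)** We use a parity argument in the style of Cai, Fürer, and Immerman (1992). The truth of the query depends on the $s$-instance only through the family of sets $\{y:R(x,y)\}$ with $x\in A$.

Suppose views of the stated kind induce $\equiv_s$, and let $n$ exceed all their arities. For $e\in\{0,1\}$, let $I_e$ be a finite instance whose family consists of the sets
$$\{(1,b_1),\dots,(n,b_n)\}\qquad\text{with }\mathbf b\in\{0,1\}^n\text{ of parity }e.$$
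Taking $S$ to be one of these sets shows that $I_0\not\equiv_sI_1$.

Let $\pi_i$ swap $(i,0)$ and $(i,1)$. Then $\pi_i(I_0)$ has the same family as $I_1$, so $\pi_i(I_0)\equiv_sI_1$. Any tuple $\mathbf t$ of length less than $n$ is fixed by some $\pi_i$. Hence, for each view $V$,
$$\mathbf t\in V(I_0)\iff\mathbf t\in V(\pi_i(I_0))\iff\mathbf t\in V(I_1).$$
So $I_0$ and $I_1$ agree on all the views, a contradiction. ∎

## Proofs for Section 5: non-disclosure for arbitrary views

### Proof of Lemma 2

**Step 1: removing relations.** Skolemizing $\neg\Psi$ puts $\Psi$ in the form of a block of universal second-order quantifiers followed by $\exists\mathbf x.\theta$, with $\theta$ quantifier-free.

Replace each relation symbol $R$, free or quantified, by two function symbols $r,r'$, and replace $R(\mathbf t)$ by $r(\mathbf t)=r'(\mathbf t)$. On a set with at least two elements, every relation can be written this way. Also conjoin $x\ne x'$ for two new existential variables.

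We obtain a sentence $\Psi_1$ with only function symbols $e_1,\dots,e_k$, some free and some universally quantified. Its matrix, which we again call $\theta$, is a Boolean combination of equations. Its models have the same sizes as the models of $\Psi$ with at least two elements.

**Step 2: fixing the signature.** Let $n_i=\mathsf{succ}^i(\mathsf o)$. If $e_i$ has arity $r$, define its *code* by
$$c_i(z_1,\dots,z_r)=\mathsf{pair}(z_1,\dots\mathsf{pair}(z_r,n_i)\dots).$$
Form $\theta^*$ from $\theta$ by making these replacements recursively:

- a variable $x$ becomes $\mathsf{ret}(x)$;
- $e_i(\mathbf t)$ becomes $\mathsf{ret}(\mathsf{val}(c_i(\mathbf t)))$ if $e_i$ is free;
- $e_i(\mathbf t)$ becomes $\mathsf{ret}(G(c_i(\mathbf t)))$ if $e_i$ is quantified.

Let $U$ denote the range of $\mathsf{ret}$. The statement that the $c_i$ are injective on tuples from $U$, with pairwise disjoint images, has the form $\forall z_1\dots z_\ell.\,\iota$ with $\iota$ quantifier-free. Put $\Psi_2=\forall G,H\,\exists\mathbf x.\chi$, where
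$$\chi=\theta^*\ \wedge\bigwedge_{1\le i<j\le\ell}n_i\ne n_j\ \wedge\ \iota(H(n_1),\dots,H(n_\ell)).$$

In a model of $\Psi_2$ the elements $n_1,\dots,n_\ell$ are distinct, so the values $H(n_i)$ are arbitrary and $\iota$ holds universally. Every choice of the quantified $e_i$ on $U$ is therefore represented by a single $G$. Thus $U$, with each free $e_i$ interpreted as $\mathsf{ret}\circ\mathsf{val}\circ c_i$, is a model of $\Psi_1$.

Conversely, let $M$ be a model of $\Psi_1$. Let $r$ be the largest arity and $N=\max(k,\ell)$. Add to $M$ new elements $(w,i)$, where $w$ is a word over $M$ of length at most $r$ and $0\le i\le N$. Interpret the symbols as follows:

- $\mathsf o$ and $\mathsf{succ}$ are chosen so that $n_i=(\varepsilon,i)$ for $i\le N$;
- $\mathsf{pair}(a,(w,i))=(aw,i)$ for $a\in M$ and $|w|<r$;
- $\mathsf{ret}$ maps onto $M$ and fixes it pointwise;
- $\mathsf{val}(c_i(\mathbf a))=e_i(\mathbf a)$ for each free $e_i$.

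Define the remaining values arbitrarily. The codes are injective with disjoint images, and each $G$ induces a choice of the quantified $e_i$ on $M$. So this is a model of $\Psi_2$. It is finite if $M$ is finite, and otherwise has the cardinality of $M$.

**Step 3: removing the connectives.** The *switching function* sends $(a,b,c,d)$ to $c$ if $a=b$, and to $d$ otherwise. Coding connectives with it is a standard device from the theory of discriminator varieties (Burris and Sankappanavar 1981). Define terms by
$$[t=t'](a,b)=\mathsf{sw}(t,t',a,b),\qquad[\neg\xi](a,b)=[\xi](b,a),\qquad[\xi\wedge\xi'](a,b)=[\xi]([\xi'](a,b),b).$$
If $\mathsf{sw}$ is the switching function, then $[\xi](a,b)$ equals $a$ when $\xi$ is true and $b$ otherwise.

It remains to force this interpretation using equations. Write $t$ for $\mathsf{sw}(y_1,y_2,y_3,y_4)$. Besides a trivial equation containing $G(G(x))$, the sentence $\Phi$ has the equations
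$$\mathsf m(y_1,y_1)=y_1,\tag{1}$$
$$\mathsf{sw}(y_1,y_1,y_3,y_4)=y_3,\tag{2}$$
$$\mathsf m\big(h(y_1,y_4),\,h(y_2,t)\big)=\mathsf m\big(h(y_1,t),\,h(y_2,y_4)\big),\tag{3}$$
$$[\chi](y_1,y_2)=y_1.\tag{4}$$

Take a model of $\Phi$, and suppose that $y_1\ne y_2$ and $t\ne y_4$. Then the four argument pairs of $h$ in (3) are distinct. Choose $h$ with value $a$ on the two left pairs and value $b\ne a$ on the two right pairs. By (1), equation (3) reads $a=b$, a contradiction.

So $t=y_4$ whenever $y_1\ne y_2$. Together with (2), this shows that $\mathsf{sw}$ is the switching function. Taking $y_1\ne y_2$ in (4) now yields $\Psi_2$.

Conversely, expand a model of $\Psi_2$ by the switching function, and let $\mathsf m$ be the minimum in some linear order. Equations (1) and (2) hold, and (4) holds for suitable $\mathbf x$. If $y_1=y_2$, then (3) holds because $\mathsf m$ is commutative. Otherwise $t=y_4$, and its two sides coincide. ∎

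### Proof of Proposition 2

**Usefulness.** Since $\psi(x,x,z)$ implies $\psi(x,x,x)$, a match of $Q_0$ with $x=y$ remains a match when $z$ is changed to $x$. So $Q_0$ holds if and only if it has a match with $x\ne y$ or with $x=y=z$. Both conditions can be evaluated from $\mathcal V_0$.

We use two facts about $p_\Phi$, which follow by induction on terms. Suppose all free and bound symbols are interpreted on a nonempty set.

- **(F1)** If each $R_e$ contains the graph of $e$ and the equations have a solution, then $p_\Phi$ holds.
- **(F2)** If each $R_e$ is contained in the graph of $e$ and $p_\Phi$ holds, then the equations have a solution.

**(a)** Let $M$ be a model of $\Phi$, with distinct elements $0$ and $1$. Define an instance $I$ of the first source by $A=M$ and $L=\{(0,1)\}$. For free $f$, let $\Gamma_f$ and $R_f$ be the graph of $f$. For bound $g$, let $R_g$ be the graph of any function on $M$ of the right arity.

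By Proposition 1, it suffices to show that $p_\Phi$ holds in every $I'$ with $I'\equiv_1I$.

With the context $\{S(a,b,c),\,S(a,a,a),\,T(\mathbf t)\}$, the query $Q_0$ holds exactly when
$$\big(\psi(a,b,c)\vee\psi(a,a,a)\big)\wedge W(\mathbf t).$$
So $I$ and $I'$ have the same set of tuples $(a,b,c,\mathbf t)$ satisfying this formula. That set is a nonempty Cartesian product, so its factors agree. Hence $I$ and $I'$ agree on every $\Gamma_f$, $W_f$ and $W_g$, and on the relation $\psi(x,y,z)\vee\psi(x,x,x)$.

In $I$ the last relation is $\{0\}\times\{1\}\times M$, which contains no tuple $(a,a,a)$. So $\psi(a,a,a)$ never holds in $I'$, and $\psi(I')=\{0\}\times\{1\}\times M$. The third coordinate of $\psi$ ranges over all of $A$, so $A=M$ in $I'$.

Each $W_f$ and $W_g$ holds on all tuples from $M$. Therefore, in $I'$, each $R_f$ contains the graph of $f$, and each $R_g$ contains the graph of some function on $M$. Since $M$ is a model of $\Phi$, the equations have a solution for these functions. By (F1), $I'\models p_\Phi$.

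**(b)** Given any instance $I$ of the first source, we construct $I'$ with the same views in which $p_\Phi$ fails. We leave the second source unchanged.

*Case $|A|\ge2$.* For each free $f$, choose a total function on $A$ such that $(\mathbf a,f(\mathbf a))\in\Gamma_f$ whenever $\mathbf a\in W_f(I)$. The resulting structure is not a model of $\Phi$. So there are interpretations of the bound symbols on $A$ for which the equations have no solution.

Keep $A$, $L$ and the $\Gamma_f$. For every symbol $e$, replace $R_e$ by $\{(\mathbf a,e(\mathbf a)):\mathbf a\in W_e(I)\}$. No view changes, and $p_\Phi$ fails by (F2).

*Case $A=\{a\}$.* Add a fresh value $a'$ to $A$. Replace $R_G$ by $\{(a,a')\}$ if $W_G(I)=\{a\}$, and by the empty relation otherwise. Then $W_G$ is unchanged. The other $W_e$ and the $\Gamma_f$ are unchanged too, because $a'$ occurs only in $A$ and $R_G$.

Since $a'$ does not occur in $L$, every tuple of $\psi$ still has $x=y=a$. So both views built from $\psi$ are unchanged. Because $\Phi$ contains $G(G(x))$, the secret requires a walk of length two in $R_G$, and there is none.

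*Case $A=\emptyset$.* Delete all facts of the relations $R_e$. No view changes, and $p_\Phi$ fails.

In every case $I'$ has a size allowed by the semantics. ∎

### Proof of Theorem 5

By Theorem 3, the relational algebra views and the DCQ views each include a d-view that is minimally informative among all views. So the three classes in the statement give the same problem.

**Lower bounds.** Let $\mathcal C$ be any class containing $\mathcal V_0$. By Lemma 2 and Proposition 2, we can compute from a $\Pi^1_1$ sentence $\Psi$ a secret $p$ with the following property. The answer to $\mathsf{Design}(\mathcal C)$ on $(Q_0,p)$ is *no* exactly when $\Psi$ has a model of allowed size with at least two elements. It remains to show that this satisfiability problem is hard.

*Finite instances.* By Trakhtenbrot's theorem, finite satisfiability of first-order sentences is $\Sigma^0_1$-complete (see Abiteboul, Hull, and Vianu 1995). Excluding one-element models does not affect this, since they can be checked effectively.

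*Countable instances.* Truth of sentences $\exists X\forall Y.\alpha$, with $\alpha$ arithmetical, is $\Sigma^1_2$-complete. Let $\Psi$ be the conjunction of $\forall Y.\alpha$ with the second-order Peano axioms, treating $X$ as a free predicate. This is a $\Pi^1_1$ sentence whose models are countably infinite. It has a model exactly when $\exists X\forall Y.\alpha$ is true.

*All instances.* We use the reduction of Hintikka (1955). Let $\varphi$ be a second-order sentence, which we may assume relational. Add a unary predicate $U$. For $k=1$ and for each arity $k$ of a quantified relation, add a $(k+1)$-ary predicate $\mathsf{Mem}_k$. Let $\Psi$ say that:

- $U$ is nonempty;
- every $k$-ary relation on $U$ equals $\{\mathbf a\in U^k:\mathsf{Mem}_k(c,\mathbf a)\}$ for some element $c$;
- $\varphi$ fails when individual quantifiers range over $U$ and relation quantifiers range over the codes $c$.

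Only the second clause needs second-order quantifiers, and they are universal. Models of $\Psi$ have at least two elements, since $U$ has at least two subsets. A model of $\Psi$ gives a model of $\neg\varphi$ on $U$. Conversely, a model of $\neg\varphi$ becomes a model of $\Psi$ when its relations are added as codes. So the design problem has answer *yes* exactly when $\varphi$ is valid.

**Upper bounds.** Theorem 3 lets us compute from $Q$ a first-order sentence $\eta(D,D')$ expressing that $D_s\equiv_sD'_s$ for all $s$. The answer to the design problem is yes exactly when
$$\text{for every }D\text{ there is }D'\text{ such that }\eta(D,D')\text{ and }D'\not\models p.\tag{5}$$

We first bound the size of $D'$. Given a witness $D'$ and a source $s$, write $I=D_s$ and $I'=D'_s$. For each match $m$ of the $s$-atoms of $Q$ in $I$, extend $m$ by sending the other variables to distinct values fresh for $D$ and $D'$. Let $C_m$ be the image of the atoms outside $s$.

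Then $Q$ holds in $(I,C_m)$, and hence in $(I',C_m)$. Keep the facts of $I'$ used by one such match. Let $I''$ consist of all the facts kept, as $m$ varies.

Suppose $Q$ has a match in $(I,C)$, with restriction $m$ to the $s$-atoms. Sending the fresh values to those of this match gives a homomorphism $(I'',C_m)\to(I'',C)$. So $Q$ holds in $(I'',C)$. The converse implication follows from $I''\subseteq I'$ and $I'\equiv_sI$. Thus $I''\equiv_sI$.

Doing this at every source gives a witness contained in $D'$, so it still falsifies $p$. If $D$ is finite, the size of this witness is bounded by a computable function of $Q$ and $|D|$. If $D$ is infinite, its size is at most $|D|$.

For finite $D$ we can therefore decide whether a witness exists. So over finite instances, (5) is a $\Pi^0_1$ condition.

For an infinite set $M$, consider the second-order statement: "for every $D$ over $M$ that leaves $|M|$ values unused, there is $D'$ over $M$ with $\eta(D,D')$ and $D'\not\models p$". Every instance has an isomorphic copy of this kind, and by the size bound a witness can be renamed into $M$.

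Over countable instances, (5) is therefore equivalent to this statement for $M=\mathbb N$, which is $\Pi^1_2$. Over all instances, (5) is equivalent to the validity of the second-order sentence saying that the statement holds if the domain is infinite. ∎
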